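\documentclass[prl,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\stat}[1]{\par\smallskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}
\title{Untangling all knots via vortex strings in a single reaction-diffusion medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a reaction-diffusion equation, with polynomial kinetics and equal diffusion constants, whose vortex strings simplify every knot without reconnection. Any smooth knot, suitably enlarged, is initialized by the Biot-Savart construction, and the remaining fields start in a state that does not depend on the knot. The string keeps its knot type for all time. To within a prescribed tolerance, every unknot is brought to a round circle, and every other knot to a minimal crossing conformation that depends only on its type. Untangling has previously been observed numerically for particular knots in the FitzHugh-Nagumo medium, where other knots reconnect. Our medium is engineered, has many components, and can be given mass-action kinetics.
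\end{abstract}
\maketitle

Given a tangled loop in space, one would like a law of motion that simplifies it without passing one strand through another. The usual candidates act directly on the curve, by relaxing an energy with a nonlocal repulsion between strands \cite{FHW,vBB}. A local field theory has no obvious reason to behave so well, and knotted superfluid vortices do untie by reconnection \cite{KKI}. Excitable media are more promising. Following work on the persistence of knotted scroll waves \cite{SW}, Maucher and Sutcliffe \cite{MS} found numerically that FitzHugh-Nagumo vortex strings can untangle with no change of topology, and presented two unknots and a trefoil as examples. They asked whether more complicated knots reconnect or become trapped, and raised the possibility of engineering a chemical system for the task.

Later simulations found stable torus knots and links near a boundary \cite{MS2,MS3}. A systematic survey by Binysh, Whitfield and Alexander \cite{BWA} greatly extended the evidence for untangling of the unknot, trefoil and figure-eight knot. However, it also found that more complicated knots typically fail to settle, and that 8 of the 36 prime or trivial knots with at most eight crossings reconnected. All these results are numerical. To our knowledge, no reaction-diffusion equation has been proved to preserve the type of an arbitrary knot, or to untangle an arbitrary unknot.

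In this paper we construct one equation that does both, and that also simplifies every nontrivial knot. The construction uses the ability of a continuous medium to compute. Omohundro modelled cellular automata by partial differential equations \cite{Om}, Scalise and Schulman did so by reaction and diffusion with periodic inputs \cite{SS}, and Cotler and Rubinfien have recently proved that a polynomial reaction-diffusion system can robustly simulate any Turing machine \cite{CR}. Those constructions receive an input that is already encoded in symbols. Our medium receives an arbitrary smooth curve, and it must also move that curve.

The equations that we consider are
\be
\frac{\partial U}{\partial t}=\nabla^2U+F(U),
\label{rd}
\ee
where $U(\br,t)\in\mathbb R^N$ and $\br\in\mathbb R^3$. The first two components, $u$ and $v$, are combined into the complex field $\psi=\frac12(u+0.4)+i(v+0.4)$. The vortex string is the zero set of $\psi$, oriented by $\nabla v\times\nabla u$. For a smooth oriented knot $K$ we use the initial condition of \cite{MS},
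\be
\psi=e^{i\Phi},\qquad
\nabla\Phi={\bf B}=\frac12\int_K\frac{(\br-\bl)\times d\bl}{|\br-\bl|^3},
\label{ic}
\ee
with $\Phi=0$ at infinity. This field is discontinuous on $K$, so solutions are understood in the usual mild sense. They are smooth for $t>0$. We write $\Psi_K=e^{\nabla^2}e^{i\Phi}$ for the result of diffusing (\ref{ic}) for unit time, and $\|\psi\|_k=\sum_{j\le k}\sup|D^j\psi|$.

As in \cite{MS}, the knot must be presented on a large enough scale. Let $L$ be its length and $\tau$ its thickness, the supremum of the radii of embedded normal tubes. We call $K$ {\em spacious} if $L\le\eta\tau^2$, where $\eta<1$ is an absolute constant fixed in Lemma 1. Every smooth knot becomes spacious when enlarged. A set {\em follows} $K$ if it is a curve in the tube of radius 1 about $K$ that meets each normal disc exactly once, with its tangent within an angle $1/10$ of that of $K$.

The target for an unknot is a ring. Fix a computable smooth cutoff $0\le\chi\le1$, equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$. For a unit vector $\bn$, the field
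\be
\Xi_\bn=1+\chi(|\br|)\,\frac{2i\,\bn\cdot\br-2}{1+|\br|^2}
\ee
vanishes precisely on the unit circle perpendicular to $\bn$.

The other targets are taken from a {\em knot table}. By this we mean an algorithmically generated list of spacious curves, given by trigonometric polynomials with rational coefficients, with exactly one entry for each nontrivial oriented knot type. Tables exist because equivalence of oriented knots is decidable: Coward and Lackenby \cite{CL} give a computable bound on the number of Reidemeister moves between two diagrams of the same knot. In particular, we may list diagrams by crossing number, discard unknots and repeats, and draw each survivor nearly flat, with nearly perpendicular crossings, on a large scale. Any curve that follows an entry of this table has a projection with the minimal number of crossings.

\stat{Theorem}
{\em Fix a knot table and $\epsilon>0$. There are a polynomial $F$, with $N=5637$, and smooth bounded initial values of $U_3,\dots,U_N$, with the following property. For every spacious knot $K$, the solution of (\ref{rd}) and (\ref{ic}) exists for all time, is bounded independently of $K$, and satisfies (i)--(iii).

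(i) For all $t>0$ the string is a single smooth closed curve, with the knot type of $K$, on which $\nabla u\times\nabla v\ne0$. It moves by a smooth isotopy.

(ii) If $K$ is an unknot in the ball $|\br|\le R$, there is a unit vector $\bn$ such that $\|\psi-\Xi_\bn\|_1<\epsilon$ for all $t\ge t_*$, where $t_*$ depends on $K$ only through $R$.

(iii) If $K$ is nontrivial, with table entry $K'$, then for all sufficiently large $t$ we have $\|\psi-\Psi_{K'}\|_1<\epsilon$ and the string follows $K'$.

These conclusions persist if arbitrary smooth forcing terms, smaller than a fixed constant, are added to the equations other than those for the ten reference fields in (\ref{seed}) and (\ref{ref}).}
\smallskip

There are two difficulties beyond simulating a computer. The medium has a fixed resolution, whereas the knots have unbounded complexity. Also, a continuous system cannot make a clean discrete decision about every input in a continuum \cite{Ma}, so it cannot simply read off a diagram and select a sequence of moves. We therefore construct a deformation of uniformly resolved fields that depends continuously on the input. We then build a lattice machine that performs it even when some decisions remain unresolved, and finally realize this machine in the form (\ref{rd}).

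To measure how far a field is from a reconnection, let $s_{\min}$ be the smaller singular value of the $2\times3$ matrix $D\psi$ and set
\be
\mu(\psi)=\inf_\br\,(|\psi|+s_{\min}),\quad
q_k(\psi)=\max\Big(\|\psi\|_k,\frac1{\mu(\psi)}\Big).
\ee
Then $|\mu(\psi)-\mu(\psi')|\le\|\psi-\psi'\|_1$. Suppose that $\psi\to1$ and $D\psi\to0$ at infinity, and that $\|\psi-\psi'\|_1<\mu(\psi)$. Along the segment from $\psi$ to $\psi'$ the zeros are then nondegenerate and remain in a fixed ball, so the two oriented zero sets are isotopic. We refer to this fact as {\em stability}.

\stat{Lemma 1}
{\em There are constants $\eta$ and $C_0$ such that, for every spacious $K$, we have $q_3(\Psi_K)<C_0$, and the zero set of every $\psi$ with $\|\psi-\Psi_K\|_1\le1/C_0$ follows $K$.}

\pf
The bound on $\|\Psi_K\|_3$ holds because $|e^{i\Phi}|=1$. The curvature of $K$ is at most $1/\tau$, so $L\ge2\pi\tau$, and points at distance $|s|$ along $K$ are at least $\min(|s|,\tau)/2$ apart in space \cite{BLW}. Let $\br$ be at distance $d$ from $K$, and measure arclength $s$ from a nearest point. Then $|\br-\bl(s)|\ge\max(d,\min(|s|,\tau)/4)$. Treating $|s|\le\tau$ and $|s|>\tau$ separately gives
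\be
|{\bf B}|\le 8/d+8L/\tau^2.
\label{Bbound}
\ee

If the lemma were false, there would be knots with $L/\tau^2\to0$, and fields with $\|\psi-\Psi_K\|_1\to0$, for which either $\mu(\Psi_K)\to0$ or the zeros of $\psi$ do not follow $K$. Translate the offending point, or the centre of the offending normal disc, to the origin, and pass to subsequences as needed. If the knots recede to infinity, (\ref{Bbound}) shows that $e^{i\Phi}$ tends pointwise to a constant of modulus 1.

Otherwise, since $\tau\to\infty$, the nearest arc converges locally in $C^1$ to a straight line. Its contribution to ${\bf B}$ converges to the field of that line, locally uniformly off the line, by dominated convergence with a bound proportional to $(1+|s|)^{-2}$. The part $|s|>\tau$ contributes $O(L/\tau^2)$. Hence $e^{i\Phi}\to e^{i(\vartheta_0-\vartheta)}$ off the line, where $\vartheta$ is the angle about it.

By bounded convergence, $\Psi_K$ and $\psi$ converge locally in $C^1$, either to the constant or to $f_0(d)e^{i(\vartheta_0-\vartheta)}$. Here $f_0(d)$ is the average of $\cos\vartheta$ against a Gaussian centred at distance $d$ along $\vartheta=0$. Pairing $\vartheta$ with $\pi-\vartheta$ gives $f_0(d)>0$ for $d>0$ and $f_0'(0)>0$, and clearly $f_0(\infty)=1$. Thus the limit has either no zeros or exactly one nondegenerate line of zeros, oriented like $K$. Both properties are stable under $C^1$ convergence on compact sets, which is a contradiction.
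\done

We also need the behaviour far from the knot. If a spacious $K$ lies in $|\br|\le R$, the volume of its unit tube gives $L\le2(R+1)^3$. Radial integration of (\ref{ic}) gives $|\Phi|\le L/(2a)$ for $|\br|\ge R+a$. The heat kernel at unit time has mass at most $6/a^2$ beyond distance $a$, so
\be
|\Psi_K-1|\le\frac{(R+1)^3}{a}+\frac{12}{a^2}\quad\mbox{for }|\br|\ge R+2a.
\label{tail}
\ee
The same splitting gives explicit decay of the derivatives. We enlarge $C_0$ to an integer greater than $q_3(\Xi_\bn)$, and assume without loss of generality that $\epsilon<1/C_0$ is rational.

Let $\cF$ be the set of smooth fields with $\mu>0$ that equal 1 outside a compact set. Compact families in $\cF$ are understood to equal 1 outside a common ball. Let $\cU\subset\cF$ consist of the fields whose zero set is an unknot. Put ${\bf m}(\psi)=\int\br\,{\rm Im}\,\psi\,d^3r$, so that ${\bf m}(\Xi_\bn)$ is a positive multiple of $\bn$, and define the nearly round fields by
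\be
\cR=\{\psi\in\cU:\ {\bf m}\ne0,\ \|\psi-\Xi_{{\bf m}/|{\bf m}|}\|_3<\epsilon/2\}.
\ee
The topological input to the proof is the following consequence of Hatcher's proof of the Smale conjecture \cite{Ha}: the inclusion of the round circles into the space of smooth unknots in $\mathbb R^3$ is a homotopy equivalence (Theorem 1 of \cite{BH}, with one component).

\stat{Lemma 2}
{\em Fields in $\cF$ whose zero sets are isotopic oriented knots are joined by a path in $\cF$. Moreover, $\pi_k(\cU,\cR)=0$ for all $k\ge1$.}

\pf
The map from a field to its oriented zero set has the homotopy lifting property for discs. Indeed, a family of isotopies extends to a family of compactly supported ambient isotopies \cite{Pa}, which transport the fields.

We claim that any compact family in a fibre can be contracted to a chosen member $\psi_*$ of that fibre. Write $\psi=a\psi_*+b\bar\psi_*$, with smooth coefficients such that $|a|>|b|$. In a thin tube this follows from Taylor's formula, with $\psi_*$ as normal coordinate, because the orientations agree. Off the string take $a=\psi/\psi_*$ and $b=0$. The two choices can be patched with a cutoff, since off the string the condition reads $|a|>|\psi/\psi_*-a|$, which defines a half-plane. Now scale $b$ to zero. The function $a$ has no zeros and equals 1 near infinity, so it has a unique compactly supported logarithm, which we also scale to zero. This proves the claim.

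The first assertion follows, and so does the fact that $\cU$ is weakly equivalent to the space of oriented unknots. By Hatcher's theorem, lifted to the orientation double covers, $\bn\mapsto\Xi_\bn$ is a weak equivalence $S^2\to\cU$. Finally, $\cR$ deformation retracts onto this sphere along straight segments, since these preserve ${\bf m}/|{\bf m}|$.
\done

The deformations provided by Lemma 2 may pass through arbitrarily fine structure. The next lemma magnifies such structure, while keeping the size of the vortex core fixed.

\stat{Lemma 3}
{\em There are an integer $C_1\ge2C_0$ and an explicit continuous map $J:\cF\to\cF$ such that $q_2(J\psi)\le C_1$ for all $\psi$, and $J\psi=\psi$ if $q_3(\psi)\le2C_0$.}

\pf
Regard $\psi$ as a real two-vector, write $q=q_3(\psi)$ and set
\be
M=D\psi\,D\psi^{\rm T}+|\psi|^2\,{\bf 1},\qquad\hat\psi=M^{-1/2}\psi .
\ee
Fix a computable smooth map $\sigma(w)$ that multiplies $w$ by a positive function of $|w|$, with $\sigma=w$ for $|w|\le1/4$, $|\sigma|\ge1/4$ elsewhere, and $\sigma=w/|w|$ for $|w|\ge1/2$. With $x_+=\max(x,0)$, let $\theta=\min(1,(q-2C_0)_+)$ and $\lambda=\exp((q-2C_0-1)_+)$, and define
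\be
J\psi(\br)=(1-\theta)\psi(\br)+\theta\,\sigma\big(\lambda\hat\psi(\br/\lambda)\big).
\ee
The eigenvalues of $M$ are at least $1/(2q^2)$, and
$M^{-1/2}D\psi\,D\psi^{\rm T}M^{-1/2}={\bf 1}-|\psi|^2M^{-1}$.
It follows that, for a fixed polynomial $P=P(q)$,
\[
\|\hat\psi\|_2\le P,\quad|\psi|\le P|\hat\psi|,\quad
|D\hat\psi\,D\hat\psi^{\rm T}-{\bf 1}|\le P|\hat\psi|.
\]

Suppose that $q$ is so large that $\theta=1$ and $P\lambda^{-1/2}\le1/2$. Where $|\hat\psi|\le\lambda^{-1/2}$, the singular values of $D\hat\psi$ lie in $[1/2,2]$, so the first two derivatives of $J\psi$ are uniformly bounded. Elsewhere the derivatives of $\sigma$ are $O(\lambda^{-1/2})$, with the same conclusion. At points where $|J\psi|<1/4$ we have $D(J\psi)=D\hat\psi$, so $\mu(J\psi)\ge1/4$.

In the remaining range both $q$ and $\lambda$ are bounded. Since $\lambda=1$ unless $\theta=1$, the field $J\psi$ is a dilate of $\psi$ multiplied by a positive definite matrix field. This matrix and its inverse are uniformly bounded in $C^2$, so $q_2(J\psi)$ is again bounded.
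\done

We now introduce a lattice with a small rational spacing $h$, and set $\delta=h^2$. Constants in $O(h)$ and $O(\delta)$ are independent of $h$, $K$ and time. Let $Z$ be the set of complex arrays $z=(z_p)_{p\in\mathbb Z^3}$ with real and imaginary parts in $[-C_1,C_1]$, and let $|z|=\sup_p|z_p|$. The samples of a field are $[\psi]_p=\psi(hp)$. To recover a field from an array put $Iz(\br)=\sum_pz_p\,\rho(\br/h-p)$, where $\rho$ is a product of hat functions smoothed by an even mollifier, and is supported in $[-2,2]^3$. This reproduces affine functions, so Taylor's theorem gives
\be
\|Iz-\psi\|_1\le{\rm const}\,\big(h\|\psi\|_2+|z-[\psi]|/h\big).
\label{interp}
\ee
The estimate is local. In particular, fields that are bounded in $C^2$ and whose samples differ by $O(\delta)$ are $O(h)$ apart in $C^1$.

A function of arrays and real parameters is called computable if an algorithm, given an accuracy and bounds on the parameters, names finitely many entries and an input precision, and from such data evaluates the function to that accuracy \cite{We}.

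\stat{Lemma 4}
{\em For small $h$ there is a computable map $Y:Z\times[0,\infty)\to Z$ with $Y(z,0)=z$, which changes $z$ only on a finite set of sites that can be computed from a bound on $s$, and which has the following property. If $K$ is spacious and $|z-[\Psi_K]|\le\delta$, then for each $s$ there is a field $\varphi_s$ with
\be
q_2(\varphi_s)\le C_1,\qquad|Y(z,s)-[\varphi_s]|\le8\delta .
\label{plan}
\ee
For large $s$ this field is independent of $s$. It then lies in $\cR$ if $K$ is an unknot, and is within $\epsilon/2$ of $\Psi_{K'}$ in $C^1$ otherwise. For unknots in $|\br|\le R$, the required $s$ is bounded in terms of $R$.}

\pf
We begin by listing sample fields. Call a field rational if it equals 1 plus a finite sum of terms $\chi(|\br|/n)P(\br)$, with $n\in\mathbb N$ and $P$ a polynomial over $\mathbb Q(i)$. By the Weierstrass theorem, such fields approximate any compact family in $\cF$ in $C^3$, with a common bound on their supports. By (\ref{tail}) they also approximate every $\Psi_K$. For each table entry $K'$, compute a rational field $\varphi_{K'}$ within $\epsilon/2$ of $\Psi_{K'}$ in $C^3$. This is possible because $\Psi_{K'}$ is a Gaussian average of a bounded function that is computable off $K'$, and its decay is explicit. The fields $\varphi_{K'}$ and those in $\cR$ have $q_3\le2C_0$, so $J$ fixes them.

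Call a map from a finite complex rational if it is linear on the simplices of a rational subdivision and takes the vertices to rational fields. For such a map, the assertions that its values lie in $\cF$, lie in $\cR$, or have $q_3<C_0$ are strict inequalities for extrema of computable functions on compact sets. When true, they can be confirmed by a finite computation.

By running these checks in parallel, list all rational fields $\psi_1,\psi_2,\dots$ with $q_3<C_0$ that are joined, by a rational path in $\cF$, to $\cR$ or to some $\varphi_{K'}$. Let $\Gamma_j:[0,1]\to\cF$ be the first such path found from $\psi_j$. By Lemma 2 and approximation, the list contains every rational field with $q_3<C_0$ whose zero set is a knot. By Lemma 1 it therefore approximates every spacious $\Psi_K$ arbitrarily well. Let $\psi_j=1$ for $|\br|\ge R_j$, and compute a rational array $A_j$ within $\delta$ of $[\psi_j]$ that equals 1 in that region.

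Let $\cN$ be the complex in which a finite set of indices spans a simplex when its arrays $A_j$ are pairwise within $8\delta$. This condition is decidable. For $w\in\cN$, with barycentric coordinates $w_j$, put $\psi_w=\sum w_j\psi_j$. By (\ref{interp}) and stability, for small $h$ we have $q_3(\psi_w)\le2C_0$, and the knot type is constant on each simplex. We next construct a computable deformation $H(w,s)\in\cF$ with $H(w,0)=\psi_w$.

On the unknotted simplices we proceed inductively, in order of largest vertex and then of dimension, using $\Gamma_j$ on the vertices. For a simplex $\Sigma$, the map $H$ is already defined and rational on the disc $(\Sigma\times\{0\})\cup(\partial\Sigma\times[0,1])$, and takes its boundary into $\cR$. By Lemma 2 it extends to a map $\Sigma\times[0,1]\to\cU$ that takes $\Sigma\times\{1\}$ into $\cR$. These are open conditions, so on a fine subdivision the extension can be made rational without changing the given part. An exhaustive search therefore finds such an extension. For $s\ge1$ put $H(w,s)=H(w,1)$.

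On the knotted simplices define
\be
\theta_j=\min\big(2,(sw_j-1)_+\big)\prod_{i<j}(1-sw_i)_+ .
\label{prio}
\ee
At most one $\theta_j$ is positive. Put $H=\psi_w$ if none is, $H=(1-\theta_j)\psi_w+\theta_j\psi_j$ if $0<\theta_j\le1$, and $H=\Gamma_j(\theta_j-1)$ if $\theta_j\ge1$. This is continuous, and it lies in $\cF$ because $\theta_j>0$ implies $w_j>0$. If $j$ is the first index with $w_j>0$, then $H=\Gamma_j(1)$ for all $s\ge3/w_j$.

The array $\hat H=[JH]$ is a computable function of $(w,s)$. Extend it to all finitely supported probability vectors $w$ by coning over each missing simplex, with the constant array 1 at the barycentre. It equals 1 outside a radius that can be computed from bounds on $s$ and on the indices involved.

It remains to obtain $w$ from $z$. Using (\ref{tail}), compute $R_j'\ge R_j+1$ such that $|\Psi_K-1|\le\delta$ beyond radius $R_j'$ for every spacious $K$ within radius $R_j+1$. Let $d_j$ be the maximum of $|z_p-(A_j)_p|$ over $|hp|\le R_j'$. Let $\xi_j$ be 1 for $d_j\le3\delta$, 0 for $d_j\ge4\delta$, and linear in between.

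Suppose that $|z-[\Psi_K]|\le\delta$. Some $\psi_j$ is uniformly within $\delta$ of $\Psi_K$, and for this index $\xi_j=1$. Conversely, if $\xi_j>0$ then $\Psi_K$ and $\psi_j$ are $O(h)$ apart in $C^1$ on the ball of radius $R_j$. Hence $\Psi_K$ has no zeros on its boundary and, by stability within the ball, has zeros inside. As its zero set is connected and follows $K$, the knot lies within radius $R_j+1$. The finite test thus controls the whole array:
\be
\xi_j>0\ \Rightarrow\
\begin{cases}|z-A_j|\le4\delta,\\ |z_p-1|\le2\delta\ \mbox{ for }|hp|>R_j'.\end{cases}
\label{sound}
\ee
Any finite set of indices with $\xi_j>0$ therefore spans a simplex of $\cN$, with the knot type of $K$.

For arbitrary $z\in Z$, put $m_0=0$, $m_k=\max_{j\le k}\xi_j$ and
\be
\begin{split}
w_j&=\min(1,2m_j)-\min(1,2m_{j-1}),\\
\bar s&=\int_0^s(2m_{\lfloor s'\rfloor}-1)_+\,ds' .
\end{split}
\ee
If $\bar s>0$ then $m_{\lfloor s\rfloor}>1/2$, so $w$ is a probability vector supported on indices $j\le s$ with $\xi_j>0$. Define $Y^0=z$ for $\bar s=0$, $Y^0=(1-\bar s)z+\bar s\hat H(w,0)$ for $0<\bar s\le1$, and $Y^0=\hat H(w,\bar s-1)$ for $\bar s\ge1$. This is computable, including near $\bar s=0$, where $|Y^0-z|\le3C_1\bar s$.

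Choose a positive, increasing, computable function $R_*(s)$ that exceeds $R_j'$ for $j\le s$, and beyond which $\hat H=1$ for indices and times up to $s$. Set
\be
Y_p=z_p+\chi\big(|hp|/R_*(s)\big)(Y^0_p-z_p).
\ee
When $|z-[\Psi_K]|\le\delta$, (\ref{sound}) gives $|Y-Y^0|\le2\delta$, and also $|Y^0-[\Psi_K]|\le6\delta$ for $\bar s\le1$. Thus (\ref{plan}) holds with $\varphi_s=\Psi_K$ for $\bar s\le1$ and $\varphi_s=JH(w,\bar s-1)$ afterwards. If $\xi_j=1$ then $\bar s\ge s-j$, which gives the stated final field.

For an unknot this field is reached by $s=j+2$. The fields $\Psi_K$ of spacious knots in $|\br|\le R$ are equicontinuous and satisfy (\ref{tail}), so they are totally bounded in the supremum norm. Finitely many $\psi_j$ therefore approximate them all to within $\delta$, and $j$ can be bounded in terms of $R$.
\done

The map $Y$ may be extremely sensitive to its argument. All parts of the medium must therefore use exactly the same $z$, for all time, although every operation is subject to error. To arrange this we use the Gray code of a real number, which tolerates one undecided digit. This representation is taken from Tsuiki \cite{Ts}, and the idea of computing in the presence of undecided digits from metastability-containing circuits \cite{FFL}.

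Give each lattice site a state in $Q=[-C_1,C_1]^9$. One coordinate is a symbol, two hold a complex input, two hold a complex display value, and four are working registers. The starting state for $x\in Z$ has input and display equal to $x_p$, working registers equal to zero, and a blank symbol everywhere except at the origin.

\stat{Lemma 5}
{\em There are a continuous nearest neighbour rule $G:Q^{27}\to Q$, a number $\epsilon_1>0$ and a nondecreasing sequence $s_k\to\infty$, with $s_0=0$, such that the following holds. Suppose that the states $X_p(k)\in Q$ begin within $\epsilon_1$ of the starting state for $x$, and obey $G$ with error at most $\epsilon_1$ at each site and step. Then there is $z\in Z$, with $|z-x|\le\delta$, such that for every $k$ the display arrays $f(k)$ and $f(k+1)$ are within $O(\delta)$ of $Y(z,s_k)$.}

\pf
Choose $\gamma\le\delta/4$ such that $1/(4\gamma)$ is an integer. We call the multiples of $\gamma$ grid values, and the closed intervals between consecutive ones cells. Let ${\rm st}$ be a continuous nondecreasing function that equals each grid value on its $\gamma/4$-neighbourhood, and take $\epsilon_1\le\gamma/4$. The rule uses each of the eight numerical coordinates $y$ only through its {\em content} ${\rm st}(y)$, and by default replaces $y$ by its content. If the rule assigns a number in an interval with grid endpoints, the resulting content lies in the same interval despite the error. Thus stored or copied grid values remain exact, and any other number remains in its cell forever.

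The symbols are finitely many points of $[-C_1,C_1]$, and we take $\epsilon_1$ less than a third of their separation, so that they are read exactly. They implement, in the standard way, a Turing machine with one head on a three-dimensional tape. Three working registers travel with the head, by copying between neighbours, and the fourth is used for storage. The head can load a number from its current site. It can also write to the storage or display of that site the value of one of a fixed finite list of continuous functions of the three numbers it carries.

The symbols never depend on the numbers. The machine therefore executes the same infinite program, on the same schedule, for every input. This description defines $G$ continuously on a finite disjoint union of closed subsets of $Q^{27}$, and we extend it by Tietze's theorem.

Given a stored number $a_1\in[-1,1]$, the machine can generate and store a chain
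\be
b_i=\max(-1,\min(1,4a_i)),\qquad a_{i+1}=V(a_i),
\ee
where $V:[-1,1]\to[-1,1]$ is continuous, $V=1$ on $[-\frac14,\frac14]$ and $V(\pm1)=-1$. Each $a_i$ stays in a fixed cell in $[-1,1]$. If this cell is not contained in $[-\frac14,\frac14]$, the digit $b_i$ is exactly $\pm1$ forever. Otherwise we call $b_i$ undecided. In that case $a_{i+1}=1$, and the later digits are exactly $1,-1,-1,\dots$, so there is at most one undecided digit.

For any signs $\beta_i=\pm1$ that agree with the decided digits, define
\be
\omega=\lim_{n\to\infty}g_{\beta_1}\circ\dots\circ g_{\beta_n}(0),\qquad
g_\beta(y)=\frac\beta2(1-y).
\ee
The sequence $-1,-1,\dots$ gives $\omega=-1$, and $1,-1,-1,\dots$ gives $\omega=1$. Since $g_\beta(1)=0$ for both signs, $\omega$ does not depend on the sign given to an undecided digit. Thus the chain defines one exact real number in $[-1,1]$, which is determined to within $2^{-n}$ by the first $n$ signs and equals $a_1$ if $a_1=\pm1$.

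The content $y$ of a real input coordinate stays in a cell $[y_0,y_0+\gamma]$ that contains the true input. For each grid value $y'\in[-C_1,C_1)$, start a chain with $a_1=-1$ if $y\le y'$, $a_1=1$ if $y\ge y'+\gamma$, and $a_1$ linear in between. The resulting numbers satisfy $\omega_{y'}=1$ for $y'<y_0$ and $\omega_{y'}=-1$ for $y'>y_0$. Hence
\be
-C_1+\frac\gamma2\sum_{y'}(1+\omega_{y'})\in[y_0,y_0+\gamma].
\ee
We take this as the corresponding coordinate of $z$. The program is arranged to generate each digit of each chain exactly once, at some finite time.

To evaluate the real or imaginary part of $Y_p(z,s)$, the program first finds a finite set of digits that determines it to within $\gamma$, and makes sure that they have been generated. For {\em every} assignment of signs to these digits, it computes symbolically a grid value within $\gamma$ of the corresponding answer. All the assignments that agree with the decided digits give grid values within $2\gamma$ of the true answer. It then eliminates the digits one at a time, replacing each pair of values $y_\pm$ that differ only in the sign assigned to a digit $b$ by
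\be
\tfrac12(1-b)\,y_-+\tfrac12(1+b)\,y_+ .
\ee
A decided digit selects the correct branch, and an undecided digit gives a convex combination of the two. By induction, the result lies in the interval spanned by the values of the agreeing assignments. This has grid endpoints, so errors do not enlarge it, and the result is accurate to $2\gamma$.

Finally, compute rationals $0=s^{(0)}<s^{(1)}<\cdots$, tending to infinity, such that $|Y(z,s^{(i+1)})-Y(z,s^{(i)})|\le\delta$ for all $z\in Z$. This is possible because $Y$ is computable and only finitely many sites change in a bounded range of $s$. In round $i$ the program writes $Y(z,s^{(i+1)})$ to the display at all sites that may have changed up to $s^{(i+1)}$. Throughout the round the display is within $O(\delta)$ of $Y(z,s^{(i)})$, and we set $s_k=s^{(i)}$ for its steps.
\done

We can now prove the theorem. At first we allow reaction terms that are merely continuous and depend explicitly on $\br$ and $t$. We include arbitrary forcing terms, denoted by $e$, of size at most $e_0\le1$. To mark the origin we use an unforced field $g$ with
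\be
\partial_tg=\nabla^2g,\qquad g(\br,0)=e^{-|\br|^2}.
\label{seed}
\ee
Step $k\ge0$ of the machine takes place at time $t_k=1+kT$, where $T\le h^2$. Colour each pair $(p,k)$ by its residue $\alpha\in(\mathbb Z/5)^4$. For each colour take an $\mathbb R^9$-valued field $W_\alpha$, initially zero, with
\be
\partial_tW_\alpha=\nabla^2W_\alpha-\kappa W_\alpha+\sum_{(p,k)\equiv\alpha}b_{p,k}S_{p,k}+e .
\label{W}
\ee
Here $b_{p,k}\ge0$ is the translate to $(hp,t_k)$ of a fixed continuous bump in space-time, with unit integral and radius $\varrho<T/4$. The source $S_{p,k}(\br,t)\in Q$ is specified below. We define $X_p(k)=\int b_{p,k}S_{p,k}\,d^3r\,dt$, which lies in $Q$.

Let $E=e^{-\kappa t}(4\pi t)^{-3/2}e^{-|\br|^2/4t}$ be the Green function of (\ref{W}). On the window $|\br-hp|_\infty\le2h$, $T/2\le t-t_k\le3T$, define the reading
\be
\hat X_{p,k}=W_\alpha(\br,t)/E(\br-hp,t-t_k),\quad\alpha\equiv(p,k).
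\label{read}
\ee
We claim that $\hat X_{p,k}-X_p(k)$ and its spatial gradient can be made uniformly as small as we please, whatever the sources in $Q$.

First replace the bumps by point sources and omit the forcing. The source $(p,k)$ then contributes exactly $X_p(k)$ to (\ref{read}), and later sources of the same colour have not yet acted. For $|y|\le2$ and integer $n$ we have $(y-5n)^2-y^2\ge5n^2$. The source $(p+5n,k)$, with $0\ne n\in\mathbb Z^3$, therefore has relative weight at most $\exp(-5h^2|n|^2/12T)$, and a gradient multiplies this by at most $5h|n|/T$. The sum over $n$ tends to zero as $T\to0$.

Now fix $T$. An earlier step $k-5j$ carries the relative factor $e^{-5j\kappa T}$, while lattice sums of the heat kernel and its derivatives are uniformly bounded at times greater than $T/4$. The earlier steps therefore contribute a total that tends to zero as $\kappa\to\infty$. With $T$ and $\kappa$ fixed, the same bounds and the mean value theorem show that restoring the bumps costs at most a constant times $\varrho$. The forcing costs at most a constant times $e_0$, since $E$ and $\nabla E$ are integrable in space-time. This proves the claim.

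For $k\ge1$, let $S_{p,k}$ be the result of applying $G$ to the 27 neighbouring readings $\hat X_{p',k-1}$, each projected onto $Q$. The support of $b_{p,k}$ lies in all their windows. By the claim and the uniform continuity of $G$, we can ensure that the $X_p(k)$ obey $G$ with error at most $\epsilon_1$.

The field $\psi$ will have no reaction term until $t_2$, so on the support of $b_{p,0}$ it is within $O(\varrho+e_0)$ of $\Psi_K(hp)$. Also, $g(\br,1)$ is strictly decreasing in $|\br|$, so for small $\varrho$ a continuous threshold on $g$ distinguishes $p=0$ from all other sites. Hence there is a fixed continuous function $S_{p,0}$ of $(\psi,g)$ that puts $X(0)$ within $\epsilon_1$ of the starting state for $x=[\Psi_K]$. Lemmas 5 and 4 now apply.

To move the string, let $\hat f_{p,k}$ be the display component of $\hat X_{p,k}$ and set
\begin{align}
\Theta&=\sum_{p,k}\rho(\br/h-p)\Big(1-\frac{|t-t_{k+2}|}{T}\Big)_+\hat f_{p,k},\\
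\partial_t\psi&=\nabla^2\psi+\Lambda(t)(\Theta-\psi)+e .
\label{psi}
\end{align}
Each reading is used only on its window. The rate $\Lambda(t)$ vanishes until $t_2$, rises linearly to $\Lambda_0$ at $t_3$, and then stays constant.

Let $\Theta_0$ be the same sum with $f_p(k)$ in place of $\hat f_{p,k}$. By the claim we can arrange that $\|\Theta-\Theta_0\|_1\le h$ for $t\ge t_2$. Between $t_{k+2}$ and $t_{k+3}$, the field $\Theta_0$ interpolates linearly between $If(k)$ and $If(k+1)$. It is therefore within $O(h)$ of $\varphi_{s_k}$ in $C^1$, by (\ref{interp}), (\ref{plan}) and Lemma 5. The difference $\Delta=\psi-\Theta_0$ obeys
\[
(\partial_t-\nabla^2+\Lambda)\Delta=\Lambda(\Theta-\Theta_0)+(\nabla^2-\partial_t)\Theta_0+e,
\]
and $\|\Delta(t_2)\|_1=O(h)$ if $e_0\le h$. Heat flow does not increase the $C^1$ norm, and over a time $a$ it maps bounded functions to $C^1$ with norm $O(1+a^{-1/2})$. Moreover, $\int_{t-a}^t\Lambda\ge\frac12\Lambda_0\min(a,a^2/T)$ for $t-a\ge t_2$. Duhamel's formula gives
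\[
\|\Delta\|_1\le O(h)+C\!\int_0^\infty\!(1+a^{-\frac12})\,e^{-\frac{\Lambda_0}{2}\min(a,a^2/T)}da,
\]
where $C$ depends on $h$ and $T$, but not on $K$, $t$ or $\Lambda_0$. For large $\Lambda_0$ we conclude that
\be
\|\psi(t)-\varphi_{s_k}\|_1=O(h),\qquad t_{k+2}\le t\le t_{k+3}.
\label{track}
\ee
We choose $h$ at the outset so that this error is less than both $\epsilon/2$ and $1/(2C_1)$. The order of the remaining choices is $Y$, $G$, $\epsilon_1$, $T$, $\kappa$, $\varrho$, $\Lambda_0$, $e_0$, and none depends on $K$.

For $0<t\le1$, the rescaled field $\psi(\sqrt t\,\br,t)$ is within $O(e_0)$ of $\Psi_{K/\sqrt t}$ in $C^1$, and $K/\sqrt t$ is spacious. For $1\le t\le t_2$ we have $\|\psi-\Psi_K\|_1=O(T+e_0)$. By Lemma 1, the zeros are nondegenerate and have the knot type of $K$ during both periods. Afterwards $\mu(\psi)\ge1/(2C_1)$, by (\ref{plan}) and (\ref{track}). In a bounded time only finitely many display sites are rewritten, so the zeros remain in a bounded region. Thus they move by an isotopy for all $t>0$, which gives (i) once the solution is smooth. Properties (ii) and (iii) follow from (\ref{track}) and Lemmas 4 and 1, since the sequence $s_k$ is independent of $K$.

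It remains to make the kinetics autonomous and polynomial. Put $k_0=2\pi/5h$ and $\omega_0=2\pi/5T$, and adjoin the unforced equations
\be
\begin{split}
\partial_t\zeta_j&=\nabla^2\zeta_j+k_0^2(4-3|\zeta_j|^2)\zeta_j,\quad j=1,2,3,\\
\partial_t\zeta_0&=\nabla^2\zeta_0+(1+i\omega_0-|\zeta_0|^2)\zeta_0,\\
\partial_t\nu&=\nabla^2\nu-\nu ,
\end{split}
\label{ref}
\ee
initialized on the solutions $\zeta_j=e^{ik_0r_j}$, $\zeta_0=e^{i\omega_0t}$ and $\nu=e^{-t}$. With $g$, these are the ten real reference fields, and $N=2+9\cdot5^4+10=5637$.

The reaction terms in (\ref{W}) and (\ref{psi}) have period $5h$ in each space coordinate, and period $5T$ in time after $t_3$. Their explicit dependence on $(\br,t)$ is therefore given by continuous functions on the compact closure of the set of values of $(\zeta,\nu)$. For any forcing of size at most $e_0$, equation (\ref{W}) bounds $W$, and hence $\Theta$, and then (\ref{psi}) bounds $\psi$. These bounds are independent of $K$ and of the time interval.

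On a box strictly larger than these bounds, use the Stone-Weierstrass theorem to approximate the reaction terms to within $e_0/2$ by polynomials in all the fields. This defines $F$. As long as it remains in the box, a solution of (\ref{rd}) with forcing at most $e_0/2$ solves (\ref{W}) and (\ref{psi}) with forcing at most $e_0$. It therefore never reaches the edge of the box, exists for all time and satisfies all the estimates above. Parabolic regularity makes it smooth for $t>0$, and the theorem is proved.
\done

The theorem is an existence result, and the medium is far from economical. The string may be greatly magnified on its way to the target, and the exhaustive searches give no useful estimate of $t_*$. For a nontrivial knot the settling time in (\ref{prio}) depends on a weight that can be arbitrarily small, so we obtain no uniform bound at all. The final state is attained to a tolerance that is fixed when the medium is designed. The reference fields must be prepared throughout space, and we have not proved robustness to forcing in their equations. It would be interesting to know whether the lattice could instead organize itself from uniform initial data. We make no claim about the two-component FitzHugh-Nagumo equation, for which the fate of an arbitrary unknot is not settled by our argument.

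In summary, one local, homogeneous and isotropic field equation preserves the type of every knot and simplifies its geometry, starting from the same Biot-Savart data that are used in simulations. The reconnections and irregular motions found in \cite{BWA} are therefore not an unavoidable feature of reaction-diffusion dynamics. The number of components is independent of the knot, the table and the tolerance, and finding its smallest possible value is a natural open problem.

Finally, the kinetics can be made chemical in the formal sense. A polynomial $F$ is the mass-action rate law of a reaction network precisely when every negative monomial in $F_i$ contains $U_i$ \cite{HT}. For $u$, $v$ and $W$, add constants to the fields so that the box lies in the positive orthant, approximate $F_i/U_i$ by a polynomial, and multiply by $U_i$. The equations for $g$ and $\nu$ already have the required form. Write each $\zeta_j$ as $(y_1-2)+i(y_2-2)$, add $A(1+y_2)^n(|\zeta_j|^2-1)^2$ to the equation for $y_1$, and treat $y_2$ symmetrically. The added term vanishes on our solution. At $y_1=0$ all its coefficients are positive for large $n$, by P\'olya's theorem \cite{HLP}, so for large $A$ it removes every offending monomial. The untangling chemistry envisaged in \cite{MS} thus exists as a finite reaction network, although its realization in a laboratory remains open.

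\end{document}
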